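\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathscr C}
\newcommand{\var}{\varepsilon}
\newcommand{\wi}{\widetilde}
\newcommand{\db}{\overline\partial}
\newcommand{\sD}{\mathsf D}
\newcommand{\sd}{\mathsf d}
\newcommand{\sM}{\mathsf M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
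\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Sharp off-diagonal estimates for Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the Bergman kernel of the spin$^c$ Dirac operator on a symplectic manifold of bounded geometry, with a decay rate given explicitly by the bounds on the derivatives of the data. In every non-analytic regularity class this rate is optimal, including its leading constant. We also disprove Zelditch's conjecture that exponential decay in the tensor power forces the metric to be real analytic.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Consider a connected symplectic manifold $(X,\omega)$ of dimension $2n$, with a compatible almost complex structure $J$ and a $J$-invariant metric $g^{TX}$, whose distance we call $d$. Let $L$ and $E$ be Hermitian vector bundles with Hermitian connections, where $L$ has rank one and curvature $R^L=-2\pi i\omega$. Write $D_p$ for the spin$^c$ Dirac operator on $\Omega^{0,\bullet}(X,L^p\otimes E)$ (see \cite[\S1.3]{MM07}) and $P_p$ for the orthogonal projection onto its $L^2$ kernel. The \emph{Bergman kernel} $P_p(x,x')$ is the kernel of $P_p$ relative to the Riemannian volume $dv_X$. We always assume that
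\begin{equation}\label{mu0}
\mu_0:=\inf\{iR^L(v,Jv): v\in TX,\ |v|=1\}>0 .
\end{equation}

We measure regularity by a sequence $M=(M_k)_{k\geq0}$ in $(0,\infty]$ such that $M_0=1$, $M_2<\infty$, and $M_k/M_{k-1}$ is nondecreasing with limit $\infty$. If one term is infinite, so are all later ones, and the corresponding quotients are read as $\infty$.

We say that the data have \emph{bounded geometry of class $M$} if there are $r_0,C_0>0$ with the following property. Every point is the centre of a coordinate ball of radius $r_0$, isometric at the origin, over which $E$ has a unitary frame with connection form $\Gamma^E$, and on this ball
\begin{equation}\label{class}
|D^kf|\leq C_0M_k\quad(k\geq0),\qquad |D^{k-1}\Gamma^E|\leq C_0M_k\quad (k\geq1)
\end{equation}
for all components $f$ of $g^{TX}$, $J$, $\omega$. Here $|D^kf|$ is the norm of the $k$-th derivative as a multilinear form. Derivatives corresponding to $M_k=\infty$ need not exist, and $\nabla^L$ need only be $\cC^1$. Such a manifold is complete. Bounded geometry in the usual sense, as assumed in \cite{MM15}, gives \eqref{class} in normal coordinates for some $M$ with all terms finite \cite{Ei91}.

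Put
\begin{equation}\label{kappa}
\Omega(T)=\log\sup_{k\geq0}\frac{T^k}{M_k},\qquad
\kappa_p=\inf_{T>0}\Big(\mu_0p\,\frac{1+\Omega(T)}{T}+\frac T4\Big),
\end{equation}
and
\begin{equation}
H_{p,\kappa}(t)=\begin{cases}\mu_0p\,t^2/4, & 0\leq t\leq 2\kappa/(\mu_0p),\\
\kappa t-\kappa^2/(\mu_0p), & t\geq2\kappa/(\mu_0p).\end{cases}
\end{equation}

\begin{thm}\label{t1}
Assume bounded geometry of class $M$. For every $\var\in(0,1)$ there exist $\delta,p_0,C>0$ such that, with $\kappa=\min(\kappa_p,\delta p)$,
\begin{equation}\label{main}
|P_p(x,x')|\leq Cp^{n}\exp\big(-(1-\var)H_{p,\kappa}(d(x,x'))\big)
\end{equation}
for all $p\geq p_0$ and $x,x'\in X$. If all terms of $M$ are finite, the covariant derivatives of $P_p(x,x')$ of order at most $k$ satisfy \eqref{main} with $C_kp^{n+k/2}$ in place of $Cp^n$.
\end{thm}

The ratio $\kappa_p/p$ decreases to $\mu_0\inf_T(1+\Omega(T))/T$. This limit is positive exactly when $M_k\leq A^kk!$ for some $A$ and all $k$. We then call $M$ \emph{analytic}, and \eqref{main} gives the decay $\exp(-cp\min(d,d^2))$. For all other $M$ we have $\kappa=\kappa_p$ for large $p$. Here are some values.
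\begin{itemize}
\item If $M_k=1$ for $k\leq s$ and $M_k=\infty$ for $k>s$ (data of class $\cC^s$, $s\geq2$), then
\begin{equation}\label{finite}
\kappa_p\sim\sqrt{\tfrac s2\,\mu_0\,p\log p}\,.
\end{equation}
\item If all $M_k$ are finite, then $\kappa_p/\sqrt{p\log p}\to\infty$.
\item If $M_k=A^kk!^s$ with $s>1$ (Gevrey data), then
\[
\kappa_p\sim\frac{2s-1}{4(s-1)}\big(4(s-1)A^{-1/s}\mu_0p\big)^{\frac{s}{2s-1}}.
\]
\item If $M_k=\prod_{j=1}^kj\log(e+j)$ (a quasi-analytic class), then $\kappa_p\sim\mu_0p/\log p$.
\end{itemize}
In all cases $\kappa_p\geq c\sqrt{p\log p}$, because $\Omega(T)\geq2\log T-\log M_2$.

Ma and Marinescu \cite{MM15}, building on \cite{DLM06}, proved the decay $\exp(-c\sqrt p\,d)$ under bounded geometry. Their estimate was extended to the renormalized Bochner Laplacian in \cite{KMM19}, and it is the one used in recent work such as \cite{ILMM26}. Under the same hypotheses, Theorem \ref{t1} replaces $c\sqrt p\,d$ by
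\[
\min\big(\tfrac{1-\var}{4}\mu_0p\,d^2,\ A\sqrt{p\log p}\;d\big)\qquad\text{for every }A>0 .
\]

More was known for holomorphic line bundles on compact manifolds. At a fixed distance from the diagonal, Christ \cite{Ch13a} obtained $\exp(-A\sqrt{p\log p})$ for every $A$ when the metrics are smooth. He had shown in \cite{Ch03} that no better rate holds for all smooth metrics at once. For $h^L\in\cC^N$ with $N$ large he obtained $\exp(-c\sqrt{Np\log p})$, and asked whether this dependence on $N$ is optimal. Hezari and Xu \cite{HX18} treated Denjoy--Carleman potentials on compact K\"ahler manifolds. They found a Gaussian and a linear regime, and the orders $p^{s/(2s-1)}$ and $p/\log p$ above, with unspecified constants in the exponent. For expansions near the diagonal with analytic or Gevrey potentials see \cite{De21,RSV20,XX24}.

Theorem \ref{t1} requires neither compactness nor integrability of $J$. It also strengthens the bounds of \cite{Ch13a,HX18} in their own setting, since its constants are the best possible. The Gaussian constant $\mu_0/4$ is attained on $\C^n$. The optimality of $\kappa_p$ is our second result.

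\begin{thm}\label{t2}
Let $M$ be non-analytic, $n\geq1$ and $\var>0$. There is a positive line bundle $(L,h^L)$ on a compact complex torus of dimension $n$ with the following property. Let $E$ be trivial, and let $g^{TX}$ be either $\omega(\cdot,J\cdot)$ or the standard flat metric. Then the data are of class $M$, and there is $d_0>0$ such that for every large $p$ one can find $x,x'$ with
\begin{equation}\label{lower}
d(x,x')\geq d_0,\qquad |P_p(x,x')|\geq\exp\big(-(1+\var)\kappa_p\,d(x,x')\big).
\end{equation}
\end{thm}

With \eqref{finite}, this answers Christ's question: the optimal rate for $h^L\in\cC^N$, $N\geq4$, is $\sqrt{(N-2)\mu_0p\log p/2}$. For analytic $M$ we obtain the correct order $p$, but we do not determine the constant. Nor do we claim that the term $\kappa^2/(\mu_0p)$ in $H_{p,\kappa}$ is exact.

Since our estimates are local, they also apply when the regularity varies along $X$.

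\begin{thm}\label{t3}
Let $X$ be compact and real analytic, with smooth data. Suppose that $g^{TX}$, $J$, $\omega$ and, in suitable local unitary frames, $\nabla^E$ are real analytic outside a compact totally disconnected set $S$. Then for each $d_0>0$ there is $c>0$ such that $|P_p(x,x')|\leq e^{-cp}$ whenever $d(x,x')\geq d_0$ and $p$ is large.
\end{thm}

Zelditch conjectured that, for a positive holomorphic line bundle on a compact manifold, such decay occurs only if $h^L$ is real analytic. The conjecture is stated in \cite{Ch13b}, where its analogue is proved for weights on $\C^n$ depending only on $\re z$. Theorem \ref{t3} yields counterexamples on $\C\mathbb P^n$ (Corollary \ref{zel}).

The upper bounds of \cite{Ch13a,HX18} rest on analytic hypoellipticity. We use instead an Agmon estimate in Darboux coordinates, with a weight depending on both position and angular momentum. The idea that regularity in the angle improves magnetic decay goes back to Erd\H os \cite{Er96} and Nakamura \cite{Na96}. The shape of the weight \eqref{W} is what produces the exact constant. From Christ we take the passage from short to long distances by iteration \cite{Ch13a}. Our lower bound also uses his link between slow decay and zeros of a Laplace transform, and his normal families argument \cite{Ch03,Ch13b}.

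Section \ref{s1} contains the local weighted estimate. Theorems \ref{t1} and \ref{t3} are deduced from it in Section \ref{s2}. Section \ref{s3} concerns holomorphic line bundles and contains the counterexample and the proof of Theorem \ref{t2}.

\section{Dirac operator and weighted estimates}\label{s1}

We work near a point $x_0$, at a length scale $r$ subject to
\begin{equation}\label{adm}
0<r\leq\kappa_p/(\mu_0p),\qquad\text{and we set}\quad\lambda=\mu_0pr^2,\quad\sD=rD_p .
\end{equation}
In Sections \ref{s1} and \ref{s2}, assertions involving $r$ are made for $r$ small and $\lambda$ large. The symbol $o(1)$ refers to the limit $r\to0$, $\lambda\to\infty$, and is uniform in $x_0$. Constants do not depend on $x_0,p,r$.

Let $\sd$ be the distance of the metric $(\mu_0r^2)^{-1}iR^L(\cdot,J\cdot)$. Then $r\sd$ does not depend on $r$, and $d\leq r\sd\leq Cd$. Define
\[
\Lambda(\tau)=\max_{0\leq t\leq\tau}\Big(t-\frac{t^2}{4\lambda}\Big),\qquad y_\tau=1-\frac{\tau}{4\lambda}\,.
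\]
We have $\min(\tau/2,\lambda)\leq\Lambda(\tau)\leq\lambda$. For $0<\tau\leq2\lambda$, \eqref{kappa} and \eqref{adm} give
\begin{equation}\label{LO}
\tfrac12\leq y_\tau\leq1,\qquad\Lambda(\tau)=\tau y_\tau\leq1+\Omega(\tau/r).
\end{equation}

\subsection{Rescaled Darboux coordinates}

Rotate the chart \eqref{class} at $x_0$ so that its coordinates $w\in\C^n$ are unitary at the origin and diagonalize $R^L_{x_0}$, with eigenvalues $\mu_0\gamma_j^2$. Thus $1\leq\gamma_j\leq C$. Set $z_j=\gamma_jw_j/r$, and write $Z\in\R^{2n}$ for the real coordinates of $z$. The linear map $Z\mapsto w$ has norm at most $r$. Hence, in the variable $Z$, the bounds \eqref{class} for $f$ and for $r\Gamma^E$ hold with $\sM_k=M_kr^k$ in place of $M_k$.

We carry these bounds through changes of coordinates by means of almost analytic extensions, in the manner of Dyn'kin \cite{Dy80}. The functions below depend on $x_0,p,r$, and are defined on any given ball of $\R^{2n}$ once $r$ is small.

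\begin{defn}
A function $f$ is \emph{negligible} if for all $R>0$, $\theta\in(0,1)$ and $\tau\in[1,2\lambda]$ it has a $\cC^1$ extension $\wi f$ to the tube $\{Z+iY\in\C^{2n}:|Z|\leq R,\ |Y|\leq\theta y_\tau\}$ such that
\begin{equation}\label{neg}
|\wi f|+|d\wi f|=o(1),\qquad|\db\wi f|\leq o(1)\,e^{\tau(|Y|-\theta y_\tau)} .
\end{equation}
The terms $o(1)$ may depend on $R$ and $\theta$, but are uniform in $\tau$.
\end{defn}

Negligibility is clearly preserved by sums, products, multiplication by a coordinate, and the averages $\int_0^1t^jf(tZ)\,dt$. By the chain rule it is also preserved under substitution into a holomorphic function vanishing at $0$.

\begin{lemma}\label{l1}
{\rm(a)} If $|D^jf|\leq C\sM_{j+1}$ for all $j\geq0$, then $f$ is negligible.

{\rm(b)} Let $V_t$, $0\leq t\leq1$, be real vector fields such that $V_t$ and $DV_t$ are negligible, uniformly in $t$ and with extensions continuous in $t$. Let $\Phi_t$ be their flow. Then $\Phi_1-\Id$ and $D\Phi_1-\Id$ are negligible, and so is $f\circ\Phi_1$ for every negligible $f$.
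\end{lemma}

\begin{proof}
(a) Put $t_j=\sM_j/\sM_{j-1}$, and let $k$ be the largest index with $t_k\leq\tau$. For small $r$ we have $k\geq2$. Since $t_j$ is nondecreasing, \eqref{LO} gives
\begin{gather}
\sM_k\tau^{-k}=\min_j\sM_j\tau^{-j}=e^{-\Omega(\tau/r)}\leq\min\big(M_1r,\,e^{1-\Lambda(\tau)}\big),\label{Mk}\\
\sM_j=t_j^je^{-\Omega(t_j/r)}\leq t_j^je^{1-y_\tau t_j}\leq e\,j!\,y_\tau^{-j}\qquad(1\leq j\leq k).\label{Mj}
\end{gather}
Set $\wi f(Z+iY)=\sum_{j=0}^{k-2}\frac{i^j}{j!}D^jf(Z)(Y,\dots,Y)$. Then
\[
|\wi f|+|d\wi f|\leq C\sum_{j=0}^{k-2}(\sM_{j+1}+\sM_{j+2})\frac{|Y|^j}{j!}\,.
\]
By \eqref{Mj}, the $j$-th term is at most $C(j+2)^2\theta^j$. For fixed $j$ it tends to $0$ with $r$. So the sum is $o(1)$.

In $\db\wi f$ all terms cancel except the last, whence
\[
|\db\wi f|\leq C\sM_k\frac{|Y|^{k-2}}{(k-2)!}\leq C\tau^2\,\sM_k\tau^{-k}e^{\tau|Y|}.
\]
By \eqref{Mk} and $\Lambda(\tau)\geq\tau/2$, the quantity $\tau^2\sM_k\tau^{-k}e^{\theta\Lambda(\tau)}$ tends to $0$ with $r$, uniformly in $\tau$. This proves \eqref{neg}.

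(b) Given $R$ and $\theta$, take the extensions $\wi V_t$, $\wi{DV_t}$, $\wi f$ belonging to $R+1$ and to some $\theta'\in(\theta,1)$. On the smaller tube the flow $\wi\Phi_t$ of $\wi V_t$ exists and equals $\Id+o(1)$ in $\cC^1$. In particular $|\im\wi\Phi_t|\leq|Y|+(\theta'-\theta)y_\tau$. The chain rule then gives
\begin{equation}\label{chain}
|\db(\wi f\circ\wi\Phi_t)|\leq o(1)\big(|\db\wi\Phi_t|+e^{\tau(|Y|-\theta y_\tau)}\big).
\end{equation}
Take $f=V_t$ and apply Gronwall's lemma. This yields \eqref{neg} for $\wi\Phi_t-\Id$, and then \eqref{chain} yields it for $\wi f\circ\wi\Phi_t$. Finally, extend $D\Phi_t$ by the solution of $\dot Q_t=(\wi{DV_t}\circ\wi\Phi_t)Q_t$, $Q_0=\Id$. Gronwall's lemma, applied to $Q_t-\Id$, $dQ_t$ and $\db Q_t$, gives \eqref{neg} once more.
\end{proof}

Let $\omega_0$ be the standard symplectic form of $\R^{2n}$, and let $c_1,\dots,c_{2n}$ be the standard Clifford multiplications on the $(0,\bullet)$-forms of $\C^n$.

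\begin{prop}\label{p1}
There are coordinates $Z$ centred at $x_0$, defined on any prescribed ball, with $ipR^L=\lambda\omega_0$ and in which the metric defining $\sd$ is Euclidean up to $o(1)$. The volume $dv_X$ is a constant multiple of $\varrho\,dZ$ with $\varrho=1+o(1)$. In a unitary frame of $\bigwedge^{\bullet}T^{*(0,1)}X\otimes E$ respecting degrees,
\begin{equation}\label{cD}
\cD:=\varrho^{1/2}\sD=D_0+\sum_{l=1}^{2n}a_l\nabla_l+a_0,\qquad
D_0=\sum_{j=1}^n\gamma_j(c_{2j-1}\nabla_{2j-1}+c_{2j}\nabla_{2j}).
\end{equation}
Here $\nabla_l=\nabla^{L^p}_{\partial/\partial Z_l}$, and the matrices $a_0,\dots,a_{2n}$ are negligible.
\end{prop}

\begin{proof}
Begin with the linear coordinates above. If $f$ is a component of $g^{TX}$, $J$ or $\omega$, then $\partial f/\partial Z_l$ is negligible by Lemma \ref{l1}(a). Hence so is $f-f(0)$, by radial integration. The same lemma shows that $r\Gamma^E$ is negligible.

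Project the vectors $\partial/\partial w_j$ to $T^{(1,0)}X$ and orthonormalize them. In the resulting frame, the coefficients of $\nabla^{L^p}$ in $D_p$ are real analytic functions of the components of $g^{TX}$ and $J$. The remaining term of $D_p$ is a linear combination of $\Gamma^E$ and of first derivatives of $g^{TX}$ and $J$, with coefficients of the same kind. So \eqref{cD} holds in the linear coordinates, and $\varrho-1$ is negligible.

In these coordinates $ipR^L=\lambda(\omega_0+\omega')$, where $\omega'$ is closed and $\omega'$, $D\omega'$ are negligible. Following Moser, define $V_t$ by
\[
\iota_{V_t}(\omega_0+t\omega')=-\int_0^1s\,\omega'_{sZ}(Z,\cdot)\,ds .
\]
Its flow fixes $0$ and satisfies $\Phi_1^*(\omega_0+\omega')=\omega_0$. Lemma \ref{l1}(b) applies to $V_t$. It shows that the other properties survive the pull-back by $\Phi_1$.
\end{proof}

\subsection{The weight}

Fix $0<\theta<\theta_1<\theta_2<\theta_3<1$ and a number $K\geq2$ with $(1+K^{-2})\theta_2\leq\theta_3$. Let $U$ be a Euclidean ball in the Darboux chart, of fixed radius $R$ and with centre $z^0$, $|z^0|\leq R$. Write $z_j-z_j^0=\rho_je^{i\vartheta_j}$. Choose a unitary frame of $L^p$ on $U$ in which
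\[
\nabla=d-\frac{i\lambda}2\sum_j\rho_j^2\,d\vartheta_j .
\]
Norms in this subsection refer to $dZ$.

We expand sections as $v=\sum_{m\in\Z^n}v_m(\rho)e^{im\cdot\vartheta}$, and let a function of $(\rho,m)$ act by multiplying $v_m(\rho)$. For instance, $i\rho_j^{-1}\nabla_{\partial/\partial\vartheta_j}$ is the function
\[
\eta_j=\frac{\lambda\rho_j}2-\frac{m_j}{\rho_j},\qquad\text{which satisfies}\quad\partial_{\rho_j}\eta_j=\lambda-\frac{\eta_j}{\rho_j}\,.
\]
For $v\in H^1_0(U)$, integration by parts gives
\begin{equation}\label{q}
q_j(v):=\|(\partial_{\rho_j}+\eta_j)v\|^2=\|\partial_{\rho_j}v\|^2+\|\eta_jv\|^2-\lambda\|v\|^2 .
\end{equation}
In particular $\|\nabla v\|^2=\sum_jq_j(v)+n\lambda\|v\|^2$. Let $\Pi_j$ be the projection onto the forms containing $d\bar z_j$. Squaring $D_0$, we find
\begin{equation}\label{D0}
\|D_0v\|^2=\sum_j\gamma_j^2\big(q_j(v)+2\lambda\|\Pi_jv\|^2\big).
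\end{equation}
If $v$ has odd degree, then $\sum_j\|\Pi_jv\|^2\geq\|v\|^2$, and therefore
\begin{equation}\label{coer}
\|D_0v\|^2\geq n^{-1}\|\nabla v\|^2\geq\lambda\|v\|^2 .
\end{equation}

Let $\nu\in[0,1]^n$ be a unit vector. Let $\beta:[0,\infty)\to[0,1]$ be $K^{-1}$-Lipschitz and zero on $[0,K]$. All estimates below are uniform in $\nu$, $\beta$ and $z^0$. Define
\[
\phi_j(t)=\min\big(\nu_j\lambda,\,|t|,\,\lambda^{-3/4}t^2\big),\qquad F_j(t)=\int_0^t\Big(\nu_j-\frac{\phi_j(s)}\lambda\Big)ds,
\]
\begin{equation}\label{W}
\Psi(\rho)=\theta\lambda\sum_j\nu_j\int_0^{\rho_j}\beta(s)\,ds,\qquad
W(\rho,m)=\Psi(\rho)-\theta\sum_j\beta(\rho_j)F_j(\eta_j).
\end{equation}
The slope of $\Psi$ is of order $\lambda$, whereas \eqref{coer} alone allows slopes of order $\sqrt\lambda$. The second term of $W$ removes the slope where $\eta_j$ is small.

For $k\in\Z^n$ put $\tau_k=(\sum_{j\in I}k_j^2/\rho_j^2)^{1/2}$, where $I=\{j:\rho_j\geq K\}$.

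\begin{lemma}\label{l2}
We have $|\partial_{\rho_j}W|\leq2|\eta_j|$, $|W-\Psi|\leq\lambda/2$, and
\begin{gather}
|W(\rho,m+k)-W(\rho,m)|\leq\theta_1\Lambda(\tau_k),\label{osc}\\
\|(\partial_{\rho_j}W)v\|^2\leq\theta^2q_j(v)+C(K^{-1}+\lambda^{-1/8})\|\nabla v\|^2\qquad(v\in H^1_0(U)),\label{agm}
\end{gather}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The function $F_j'$ is even and nonincreasing in $|t|$, and
\[
0\leq F_j'(t)\leq(\nu_j-|t|/\lambda)_++\lambda^{-1/4}1_{\{|t|\leq\lambda\}} .
\]
Hence the variation of $F_j$ on an interval of length $l_j$ is at most
\[
2F_j(l_j/2)\leq\max_{0\leq t_j\leq l_j}\Big(\nu_jt_j-\frac{t_j^2}{4\lambda}\Big)+\lambda^{-1/4}\min(l_j,2\lambda).
\]
Since $\nu\cdot t\leq|t|$, the sum over $j$ is at most $(1+2n\lambda^{-1/4})\Lambda(|l|)\leq\theta_1\Lambda(|l|)$. This proves \eqref{osc}. Letting all $l_j\to\infty$ gives $|W-\Psi|\leq\lambda/2$.

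Now drop the index $j$. Differentiating \eqref{W}, we get
\[
\partial_\rho W=\theta\big(\beta\phi(\eta)+\beta F'(\eta)\eta/\rho-\beta'F(\eta)\big).
\]
As $0\leq F'\leq1$, it follows that
\begin{equation}\label{dW}
|\partial_\rho W|\leq\theta\beta\phi(\eta)+2|\eta|/K\leq2|\eta| .
\end{equation}
Let $G=\beta\operatorname{sgn}(\eta)\phi(\eta)$, so that $\eta G\geq G^2$. Expand $0\leq\|(\partial_\rho+\eta-G)v\|^2$ and integrate by parts. This gives
\[
\|Gv\|^2\leq q(v)+\langle(\partial_\rho G+G/\rho)v,v\rangle .
\]
Since $|\phi'(t)|\leq2\min(1,\lambda^{-3/8}|t|^{1/2})$, we have
\[
|\partial_\rho G+G/\rho|\leq2\lambda^{5/8}|\eta|^{1/2}+4|\eta|\leq C\lambda^{-1/8}(\lambda+\eta^2).
\]
Each of $\lambda\|v\|^2$, $\|\eta v\|^2$ and $\|Gv\|^2$ is at most $\|\nabla v\|^2$. So \eqref{agm} follows from \eqref{dW}.
\end{proof}

\begin{lemma}\label{l3}
If $a$ is negligible, then $e^{\pm W}ae^{\mp W}$ has norm $o(1)$ on $L^2(U)$.
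\end{lemma}

\begin{proof}
The function $W$ does not depend on $m_j$ for $j\notin I$. So we may fix $\rho$ and these angles $\vartheta_j$, and work on the torus formed by the angles with $j\in I$. We give it the normalized measure $d\vartheta$.

Let $\tau\in[1,2\lambda]$, put $s_0=\theta_2y_\tau$, and take the extension $\wi a$ belonging to $(3R,\theta_3,\tau)$. Let $\xi\in\R^I$ satisfy $\sum\rho_j^2\xi_j^2=1$. For $0\leq s\leq s_0$, the point with complex angles $\vartheta-is\xi$ has
\[
|Y|=\Big(\sum\rho_j^2\sinh^2(s\xi_j)\Big)^{1/2}\leq(1+K^{-2})s\leq s+(\theta_3-\theta_2)y_\tau .
\]
Let $A(\vartheta,s)$ be the value of $\wi a$ at this point, and set $A'=(\partial_s+i\xi\cdot\partial_\vartheta)A$. Then $|A'|\leq C|\db\wi a|$. By \eqref{neg}, $|A|=o(1)$ and $|A'|\leq o(1)e^{\tau(s-s_0)}$. By Stokes' formula, the Fourier coefficients of $a$ are
\begin{equation}\label{stokes}
\hat a(k)=\int A(\vartheta,s_0)e^{-ik\cdot\vartheta-s_0k\cdot\xi}d\vartheta
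-\int_0^{s_0}\!\!\int A'(\vartheta,s)e^{-ik\cdot\vartheta-sk\cdot\xi}d\vartheta\,ds .
\end{equation}
If $\tau_k\geq1$, choose $\tau=\min(\tau_k,2\lambda)$ and $\xi_j=k_j/(\rho_j^2\tau_k)$, so that $k\cdot\xi=\tau_k$. We obtain
\begin{equation}\label{four}
|\hat a(k)|\leq o(1)\,e^{-\theta_2\Lambda(\tau_k)} .
\end{equation}
This also holds for $\tau_k<1$, since $a=o(1)$.

High frequencies need a separate argument. Let $N=\lceil2R\lambda\rceil$, and let $S_j$ be the Fourier partial sum over $|k_j|\leq N$. Use \eqref{stokes} in the single variable $\vartheta_j$, with $\tau=2\lambda$ and $\xi_j=1/\rho_j$. Multiply by $e^{ik\vartheta'}$ and sum over $k>N$. The partial sums of the geometric series that appears are bounded by
\[
2e^{-2\lambda s}\,\big|1-e^{i(\vartheta'-\vartheta_j)-s/\rho_j}\big|^{-1}.
\]
The last factor is integrable in $(\vartheta_j,s)$, and is bounded at $s=s_0$. Treating $k<-N$ in the same way, we get $\|a-S_ja\|_\infty\leq o(1)e^{-\theta_2\lambda}$. Each $S_j$ has norm at most $2N+1$ on $L^\infty$. Hence $a^\flat=\prod_{j\in I}S_j\,a$ satisfies
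\[
\|a-a^\flat\|_\infty\leq o(1)\lambda^ne^{-\theta_2\lambda}.
\]

By \eqref{osc}, the oscillation of $W(\rho,\cdot)$ is at most $\theta_1\lambda$. Using this for $a-a^\flat$, and \eqref{osc}, \eqref{four} for $a^\flat$, we find
\[
\|e^{\pm W}ae^{\mp W}\|\leq o(1)\Big(\lambda^ne^{-(\theta_2-\theta_1)\lambda}+\sum_{k\in\Z^I,\ |k_j|\leq N}e^{-(\theta_2-\theta_1)\Lambda(\tau_k)}\Big).
\]
In the sum, $\Lambda(\tau_k)\geq\min(|k|/2R,\lambda)\geq c|k|$. So the bracket is bounded.
\end{proof}

By \eqref{cD} and \eqref{coer}, every odd $v\in H^1_0(U)$ satisfies
\begin{equation}\label{locgap}
\|\cD v\|^2\geq(2n)^{-1}\|\nabla v\|^2\geq\tfrac12\lambda\|v\|^2 .
\end{equation}
Let $f=(f_0,f_1)$ be a pair of $L^2$ forms on $U$, with $f_0$ odd and $f_1$ even. By \eqref{locgap} there is a unique odd $u\in H^1_0(U)$ such that
\begin{equation}\label{dir}
\int_U\langle\sD u,\sD v\rangle\,dv_X=\int_U\big(\langle f_0,v\rangle+\langle f_1,\sD v\rangle\big)\,dv_X\quad\text{for all odd }v\in H^1_0(U).
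\end{equation}
Set $\cG f=(u,\sD u)$.

\begin{prop}\label{p2}
One can choose $K$ independently of $R$ so that $\|e^{\pm\Psi}\cG e^{\mp\Psi}\|\leq Ce^\lambda$ on $L^2(U)$.
\end{prop}

\begin{proof}
The derivatives $\nabla_{2j-1}$ and $\nabla_{2j}$ are linear combinations of $e^{\pm i\vartheta_j}\partial_{\rho_j}$ and $e^{\pm i\vartheta_j}\eta_j$. By \eqref{osc}, the conjugates of $e^{\pm i\vartheta_j}$ by $e^{W}$ or $e^{-W}$ have norm at most $e$. Together with $|\partial_{\rho_j}W|\leq2|\eta_j|$, this gives $\|e^{\pm W}\nabla e^{\mp W}v\|\leq C\|\nabla v\|$. In particular $e^{\pm W}$ preserves $H^1_0(U)$. By Lemma \ref{l3},
\begin{equation}\label{conj}
\|e^{\pm W}D_0e^{\mp W}v\|\leq C\|\nabla v\|,\qquad\|e^{\pm W}(\cD-D_0)e^{\mp W}v\|\leq o(1)\|\nabla v\| .
\end{equation}

Let $v$ be odd. Polarize \eqref{q} and \eqref{D0}, and then use \eqref{agm} and \eqref{coer}:
\begin{align*}
\re\langle D_0e^{-W}v,D_0e^Wv\rangle&=\|D_0v\|^2-\sum_j\gamma_j^2\|(\partial_{\rho_j}W)v\|^2\\
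&\geq\Big(\frac{1-\theta^2}n-C(K^{-1}+\lambda^{-1/8})\Big)\|\nabla v\|^2 .
\end{align*}
Here $C$ depends only on $n$ and the bound for the $\gamma_j$. Fix $K$ with $C/K<(1-\theta^2)/2n$. Since $e^W$ is self-adjoint, \eqref{conj} gives
\begin{equation}\label{pos}
\re\langle\cD e^{-W}v,\cD e^Wv\rangle=\re\langle e^W\cD e^{-W}v,e^{-W}\cD e^Wv\rangle\geq c\|\nabla v\|^2 .
\end{equation}
From \eqref{conj} and $|W-\Psi|\leq\lambda/2$ we also get
\begin{equation}\label{half}
\big\|e^{\pm\Psi}\big(e^{\mp W}v,\ \sD e^{\mp W}v\big)\big\|\leq Ce^{\lambda/2}\|\nabla v\| .
\end{equation}

Let $u$ solve \eqref{dir}, put $v=e^Wu$, and test \eqref{dir} against $e^Wv$. By \eqref{pos} and \eqref{half}, $\|\nabla v\|\leq Ce^{\lambda/2}\|e^\Psi f\|$. A second use of \eqref{half} gives $\|e^\Psi\cG f\|\leq Ce^\lambda\|e^\Psi f\|$. For the other sign, replace $(W,\Psi)$ by $(-W,-\Psi)$.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t3}}\label{s2}

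Norms now refer to $dv_X$. By completeness, $D_p$ is essentially self-adjoint on compactly supported forms.

We first recover the spectral gap. By Proposition \ref{p1}, there is a partition $\sum\chi_l^2=1$ subordinate to $\sd$-balls of radius $2$, with $\sum|[\sD,\chi_l]|^2\leq C$. Summing \eqref{locgap} over the forms $\chi_lu$ gives $\|\sD u\|^2\geq c\lambda\|u\|^2$. Thus, for large $p$,
\[
\|D_pu\|^2\geq c\mu_0p\|u\|^2\qquad\text{for odd }u\in\Dom(D_p).
\]
So $\Ker D_p$ consists of even forms, and $D_p$ maps the odd forms onto the even forms orthogonal to $\Ker D_p$. For each even $s\in L^2$ there is therefore an odd $u\in\Dom(D_p)$ with
\begin{equation}\label{u}
\sD u=s-P_ps,\qquad\|(u,\sD u)\|\leq2\|s\| .
\end{equation}
Let $\cN(x)$ be the $L^2$ norm of $(u,\sD u)$ on the $\sd$-ball of radius $1$ about $x$.

Let $U$ be as in Section \ref{s1}, and let $\Sigma=\{R-1\leq|z-z^0|<R\}$. Take $\chi\in\cC^\infty_0(U)$ equal to $1$ on $U\setminus\Sigma$, with bounded gradient. If $s=0$ on $\Sigma$, the identities $\langle\sD u-s,\sD(\chi v)\rangle=0$ say that
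\begin{equation}\label{cut}
\big(\chi u,\sD(\chi u)\big)=\cG\big([\sD,\chi]\sD u,\ [\sD,\chi]u+\chi s\big).
\end{equation}

\begin{lemma}\label{l4}
For each $\theta\in(0,1)$ there is $R>0$ such that, whenever $\sd(x,\supp s)\geq R+1$,
\[
\cN(x)\leq e^{-\theta^2\lambda(R+1)}\sup_{\sd(x,y)\leq R+1}\cN(y).
\]
This requires \eqref{class} only in the chart centred at $x$.
\end{lemma}

\begin{proof}
Take $x_0=x$, $z^0=0$, and $\beta=1$ on $[2K,\infty)$. Divide $\Sigma$ into $C_R$ pieces of diameter at most $1$. For a piece containing the point $z^*$, choose $\nu_j=|z_j^*|/|z^*|$. Then $\Psi\geq\theta\lambda(R-2-2K\sqrt n)$ on this piece, while $\Psi=0$ on $\{|z|\leq2\}$. Apply Proposition \ref{p2} to each piece and add. We obtain
\[
\|1_{\{|z|\leq2\}}\cG1_\Sigma\|\leq C_R'\exp\big(\lambda-\theta\lambda(R-2-2K\sqrt n)\big).
\]
Choose $R$ with $\theta(R-2-2K\sqrt n)-2\geq\theta^2(R+1)$. Now use \eqref{cut}, in which $\chi s=0$, and cover $\Sigma$ by boundedly many unit $\sd$-balls centred in $\Sigma$. The spare factor $e^{-\lambda}$ absorbs the constants.
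\end{proof}

Let $B_x$ denote the $d$-ball of radius $p^{-1/2}$ about $x$. Rescale it to unit size and trivialize $L^p$ radially. The operators $p^{-1/2}D_p$ are then uniformly elliptic, with coefficients bounded in $\cC^1$, and in every $\cC^k$ if all $M_j$ are finite. Interior estimates bound the derivatives of order $k$ at $x$ of any $v\in\Ker D_p$ by $C_kp^{(n+k)/2}\|v\|_{L^2(B_x)}$. Applying this in each variable of $P_p$, we get
\begin{equation}\label{ell}
|P_p(x,x')|_{\cC^k}\leq C_kp^{n+k/2}\,\|1_{B_x}P_p1_{B_{x'}}\| .
\end{equation}
This holds for $k=0$, and for every $k$ if all $M_j$ are finite.

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\theta=1-\var/4$ and $\ell=\sd(x,x')$. We claim that there are $r_1,\lambda_1>0$ such that
\begin{equation}\label{claim}
\|1_{B_x}P_p1_{B_{x'}}\|\leq Ce^{-(1-\var)\lambda(\ell-1)}
\end{equation}
whenever \eqref{adm} holds, $r\leq r_1$, $\lambda\geq\lambda_1$ and $\ell\geq2$.

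Let $s$ be even, supported in $B_{x'}$, with $\|s\|=1$. The balls $B_x$ and $B_{x'}$ have $\sd$-diameter $O(\lambda^{-1/2})$, so $P_ps=-\sD u$ on $B_x$. Iterating Lemma \ref{l4} and using $\cN\leq2$, we find
\begin{equation}\label{far}
\cN(y)\leq2\exp\big(-\theta^2\lambda(\sd(y,x')-R-2)\big)\qquad(y\in X).
\end{equation}
As $\theta^2>1-\var$, this proves \eqref{claim} for $\ell$ larger than some constant $\ell_0$.

Suppose now that $2\leq\ell\leq\ell_0$. In the Darboux chart centred at $x'$, let $z^*$ be the coordinates of $x$. Then $|z^*|=\ell+o(1)$. Write $z_j^*=|z_j^*|\zeta_j$ with $|\zeta_j|=1$, and choose
\[
z_j^0=-(2K+1)\zeta_j,\qquad\nu_j=|z_j^*|/|z^*| .
\]
Let $\beta$ equal $1$ on $[2K,2K+\ell_0+2]$ and vanish beyond $3K+\ell_0+2$. Then $\Psi$ is $\lambda$-Lipschitz, $\Psi(z^*)-\Psi(0)=\theta\lambda|z^*|$, and $0\leq\Psi\leq C_1\lambda$ with $C_1=C_1(n,K,\ell_0)$.

Apply \eqref{cut} and Proposition \ref{p2} on the ball with centre $z^0$ and a large radius $R'$, with outer shell $\Sigma'$. This gives
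\[
\|P_ps\|_{L^2(B_x)}\leq Ce^{-\lambda(\theta\ell-1-o(1))}+Ce^{(1+C_1)\lambda}\|(u,\sD u)\|_{L^2(\Sigma')} .
\]
The constant $C_1$ does not depend on $R'$. So by \eqref{far} we can fix $R'$ such that the second term is at most $Ce^{-\lambda\ell_0}$. For the first term, $\ell\geq2$ implies $\theta\ell-1\geq(1-\var/2)(\ell-1)$. This proves \eqref{claim}.

It remains to choose $r$. Let $d'\geq d(x,x')$ be the number $r\sd(x,x')$, which is independent of $r$. Set $\delta=\mu_0r_1$ and $\kappa=\min(\kappa_p,\delta p)$, and take
\[
r=\min\Big(\frac\kappa{\mu_0p},\frac{d'}2\Big).
\]
If $x\neq x'$, then $\ell\geq2$ and $\lambda(\ell-1)=H_{p,\kappa}(d')\geq H_{p,\kappa}(d(x,x'))$. When $\lambda\geq\lambda_1$, the theorem follows from \eqref{ell} and \eqref{claim}. Choose $p_0$ so that $\kappa^2/(\mu_0p)\geq\lambda_1$ for $p\geq p_0$. In the remaining case we then have $r=d'/2$ and $H_{p,\kappa}(d')=\lambda<\lambda_1$, so \eqref{ell} and $\|P_p\|\leq1$ suffice.
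\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By compactness it is enough to prove the estimate near a given pair $x\neq x'$. The set $S\cup\{x,x'\}$ is compact and totally disconnected. It is therefore the disjoint union of two compact sets $S_1\ni x$ and $S_2\ni x'$. Choose a real smooth function $\chi$ equal to $1$ near $S_1$ and to $0$ near $S_2$. The compact set $Y=\supp d\chi$ misses $S\cup\{x,x'\}$.

At the points of $Y$, \eqref{class} holds uniformly with $M_k=A^kk!$ for some $A$. For this sequence, a fixed small $r$ satisfies \eqref{adm} for all $p$. Let $s$ be even and supported in a small fixed neighbourhood of $x'$. The spectral gap holds because $X$ is compact, so we can define $u$ by \eqref{u}. Lemma \ref{l4}, applied at finitely many points of $Y$, gives $\|u\|_{L^2(Y)}\leq Ce^{-cp}\|s\|$.

Since $\langle\sD u,\sD(\chi^2u)\rangle=\langle s,\sD(\chi^2u)\rangle=0$, we have
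\[
\|\sD(\chi u)\|^2=\re\langle\sD u,\sD(\chi^2u)\rangle+\|[\sD,\chi]u\|^2\leq Ce^{-2cp}\|s\|^2 .
\]
Near $x$ we have $\sD(\chi u)=-P_ps$. We conclude by \eqref{ell}, after decreasing $c$.
\end{proof}

\section{The holomorphic case}\label{s3}

Let $X$ now be a complex manifold, and let $(L,h^L)$ and $(E,h^E)$ be holomorphic, with their Chern connections.

\subsection{Holomorphic sections and Zelditch's conjecture}

\begin{thm}\label{t4}
Theorems \ref{t1} and \ref{t3} hold for the orthogonal projection onto the $L^2$ holomorphic sections of $L^p\otimes E$, whether or not $g^{TX}$ is K\"ahler.
\end{thm}

\begin{proof}
Let $\Theta=g^{TX}(J\cdot,\cdot)$. The operator $\sqrt2(\db+\db{}^*)$ differs from $D_p$ by the Clifford action of a constant multiple of $(\partial-\db)\Theta$ \cite[Theorem 1.4.5]{MM07}. It is formally self-adjoint, reverses parity, and has the local form used in Proposition \ref{p1}. Sections \ref{s1} and \ref{s2} use nothing else about $D_p$. Its square preserves degrees, so the projection in the statement is the degree zero block of the projection onto its kernel.
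\end{proof}

\begin{cor}\label{zel}
Let $S\subset\C\mathbb P^n$ be nonempty, compact and totally disconnected. There is a smooth positively curved metric $h^L$ on $\mathcal O(1)$ which fails to be real analytic exactly on $S$, and whose Bergman kernel is $O(e^{-c(d_0)p})$ on $\{d\geq d_0\}$ for each $d_0>0$, with $c(d_0)>0$. Here $g^{TX}$ may be the Fubini--Study metric or the K\"ahler metric of $h^L$.
\end{cor}

\begin{proof}
Let $f$ be smooth, flat on $S$, and positive and real analytic off $S$. For $S=\{[1:0:\dots:0]\}$ take
\[
f=\exp\Big(-\frac{|z_0|^2}{|z_1|^2+\dots+|z_n|^2}\Big).
\]
In general, embed $\C\mathbb P^n$ analytically in a Euclidean space, and take a smooth function there which is flat on $S$ and positive elsewhere. On the complement of $S$, real analytic functions are dense in the strong $\cC^\infty$ topology \cite{Wh34}. A sufficiently close approximation, extended by zero, gives $f$.

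Since $S$ has empty interior, $f$ is analytic at no point of $S$. For small $t>0$ the metric $h^L=e^{-tf}h_{FS}$ is positively curved, and Theorem \ref{t4} applies.
\end{proof}

The set $S$ may have measure arbitrarily close to that of $\C\mathbb P^n$. There is no conflict with \cite{Ch13b}, where the symmetry makes the non-analytic locus a union of translates of $i\R^n$.

\subsection{Optimality of the rate}

We prove Theorem \ref{t2}. We may assume $\var\leq1/10$, and it suffices to obtain \eqref{lower} with $4\var$ in place of $\var$. We first take $n=1$. In this subsection $o(1)$ refers to $p\to\infty$.

Put $\sigma=\var^2/10$. For $j\geq1$ set
\[
\tau_j=2\pi\lceil e^{\sqrt j}\rceil,\qquad\alpha_j=\frac{\sigma}{2j^2}\,e^{-\Omega((1+\sigma)\tau_j)},
\]
and define
\[
\psi(x)=\sum_j\alpha_j\tau_j^{-2}\cos(\tau_jx),\qquad\varrho=1-\psi''=1+\sum_j\alpha_j\cos(\tau_jx).
\]
Then $|\varrho-1|\leq\sigma$, and $|\varrho^{(k)}|\leq\sigma(1+\sigma)^{-k}M_k$ for $k\geq1$.

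Let $X=\C/(\Z+i\Z)$, with $z=x+iy$. Let $L$ be the line bundle of degree one for which the sections of $L^p$ are the functions satisfying
\[
f(z+i)=f(z),\qquad f(z+1)=e^{\pi p(2z+1)}f(z).
\]
With $b=2\pi p$, we give them the pointwise squared norm $|f|^2e^{-b(x^2-2\psi(x))}$. Then $\omega=\varrho\,dx\wedge dy$, and $g^{TX}$ is $\varrho|dz|^2$ or $|dz|^2$. Since $\varrho^{-1/2}\leq1+\sigma$, \eqref{class} holds in affine charts isometric at their centres.

Set $w=e^{2b\psi}\varrho$ in the first case and $w=e^{2b\psi}$ in the second. Consider the entire function
\begin{equation}\label{F}
F(\xi)=\int_\R e^{-b(x-\xi)^2}w(x)\,dx=\sqrt{\frac\pi b}\sum_{\mu\in2\pi\Z}\hat w(\mu)\,e^{-\mu^2/4b+i\mu\xi}.
\end{equation}
Let $\kappa$ be the infimum in \eqref{kappa} with $b$ in place of $\mu_0p$. As $2\pi(1-\sigma)\leq\mu_0\leq2\pi$, we have $\kappa_p\geq(1-\sigma)\kappa$. Put $r=\kappa/b$ and $\lambda=br^2=r\kappa$. Then $\lambda\to\infty$, and $r\to0$ because $M$ is not analytic.

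\begin{lemma}\label{l5}
For large $p$ we have $F(i(1+\var)r)\geq e^{\var^2\lambda/2}F(0)$.
\end{lemma}

\begin{proof}
Let $T$ realize the infimum defining $\kappa$. Then $T\leq4\kappa$ and $rT\geq1+\Omega(T)$. Hence $T\to\infty$ and $rT\to\infty$. Let $j$ be the largest index with $(1+\sigma)\tau_j\leq T$, and write $\tau=\tau_j$, $\alpha=\alpha_j$. Then $\tau\sim T/(1+\sigma)$ and
\[
\log(1/\alpha)\leq\Omega(T)+O(\log\log T)=(1+o(1))\Omega(T).
\]
Consequently
\begin{equation}\label{opt}
\frac{b\log(1/\alpha)}\tau+\frac\tau4\leq(1+\sigma+o(1))\kappa,\qquad r\tau\to\infty .
\end{equation}

Write $w=w_1e^{2a\cos\tau x}$, where $a=b\alpha/\tau^2=\lambda\alpha/(r\tau)^2=o(\lambda)$. The function $w_1$ is even and has nonnegative Fourier coefficients. Let $F_1$ be its transform \eqref{F}. For real $t$ we then have
\[
F_1(it)\geq F_1(0)\geq e^{-2a}F(0).
\]
Put $m=\lceil\var\kappa/\tau\rceil$ and $\tau'=m\tau$, so that $\var\kappa\leq\tau'\leq\tau+\var\kappa\leq5\kappa$. The Fourier coefficients of $e^{2a\cos\tau x}$ are nonnegative. Those at frequencies $\pm\tau'$ are at least
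\[
a^m/m!\geq(a/m)^m\geq\big(\alpha/(5r\tau)\big)^m .
\]
Keeping only one of them in \eqref{F}, we get
\[
F(it)\geq\Big(\frac\alpha{5r\tau}\Big)^me^{\tau't-\tau'^2/4b}F_1\big(i(t-\tau'/2b)\big)
\geq\Big(\frac\alpha{5r\tau}\Big)^me^{\tau't-\tau'^2/4b-2a}F(0).
\]
Here $m\log(5r\tau)=o(mr\tau)=o(\lambda)$. For $t=(1+\var)r$, \eqref{opt} therefore gives
\[
\log\frac{F(it)}{F(0)}\geq\frac{\tau'}b\Big(bt-\frac{\tau'}4-\frac{b\log(1/\alpha)}\tau\Big)-o(\lambda)
\geq\var\Big(\frac{3\var}4-\sigma\Big)\lambda-o(\lambda).\qedhere
\]
\end{proof}

\begin{lemma}\label{l6}
For large $p$, the function $F$ has a zero $\xi_0$ with $|\xi_0|<(1+2\var)r$. Moreover $|F(\xi)|\leq e^{C\lambda}F(0)$ for $|\xi|\leq2r$.
\end{lemma}

\begin{proof}
The function $x^2-2\psi$ is even, and its second derivative $2\varrho$ takes values in $[1,3]$. So for real $\xi$, $F(\xi)$ is comparable to
\[
b^{-1/2}\exp\Big(b\max_x\big(2\psi(x)-(x-\xi)^2\big)\Big).
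\]
Expanding the maximum at $\xi=0$, we obtain
\begin{equation}\label{lap}
\frac1\lambda\log\frac{F(r\zeta)}{F(0)}\longrightarrow\Big(\frac1{\varrho(0)}-1\Big)\zeta^2
\end{equation}
uniformly for $\zeta\in[-2,2]$. The upper bound follows, since $|F(\xi)|\leq e^{b(\im\xi)^2}F(\re\xi)$.

Suppose that there is no such zero for infinitely many $p$. For these $p$, the left side of \eqref{lap} is holomorphic on $|\zeta|<1+2\var$, vanishes at $0$, and has real part bounded above. By the Borel--Carath\'eodory inequality and Vitali's theorem, \eqref{lap} holds on this whole disc. At $\zeta=i(1+\var)$ the limit is at most $(1+\var)^2\sigma<\var^2/2$. This contradicts Lemma \ref{l5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The theta functions
\[
s_l(z)=\sum_{k\equiv l\bmod p}e^{2\pi kz-\pi k^2/p},\qquad l\in\Z/p\Z,
\]
form a basis of $H^0(X,L^p)$. Integrating first in $y$, we see that they are orthogonal and that $\|s_l\|^2=F(l/p)$. Hence
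\[
|P_p(iy,0)|=e^{2b\psi(0)}|\mathcal K(y)|,\qquad\text{where}\quad\mathcal K(y)=\sum_{l\in\Z/p\Z}\frac{s_l(iy)s_l(0)}{F(l/p)}\,.
\]
Define the entire function
\[
G(\xi)=e^{b\xi^2}F(\xi)\int_{-1/2}^{1/2}\mathcal K(y)e^{-ib\xi y}dy-\sum_{j\in\Z}e^{-\pi p(j^2+2j\xi)} .
\]
At $\xi=k/p$, the integral equals $e^{-\pi k^2/p}s_k(0)/F(k/p)$ and the series equals $e^{\pi k^2/p}s_k(0)$. So $G$ vanishes on $p^{-1}\Z$. In particular it has at least $pr=\kappa/2\pi$ zeros in $[-r,r]$. The series is $1+o(1)$ for $|\xi|\leq1/4$, so $|G(\xi_0)|\geq1/2$.

Work in the disc $|\xi|\leq(1+3\var)r$. The Blaschke factor of each of these zeros has modulus at most a constant $c(\var)<1$ at $\xi_0$. Dividing $G$ by their product, we conclude that $\max|G|\geq\frac12e^{c_1\kappa}$ on the disc, with $c_1>0$ independent of $p$.

On the other hand, $F(0)\leq Ce^{2b\psi(0)}$. So Lemma \ref{l6} gives
\[
\max|G|\leq2+Ce^{C\lambda}\max_{|y|\leq1/2}|P_p(iy,0)|\,e^{(1+3\var)\kappa|y|}.
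\]
Since $\lambda=o(\kappa)$, for every large $p$ there is $y\in[-1/2,1/2]$ with
\[
|P_p(iy,0)|\geq\exp\big(\tfrac12c_1\kappa-(1+3\var)\kappa|y|\big).
\]
By \eqref{ell}, $|P_p|\leq Cp$. As $\log p=o(\kappa)$, this forces $|y|\geq c_1/4$. Finally $|y|\leq(1+\sigma)d(iy,0)$, $\kappa\leq\kappa_p/(1-\sigma)$, and $(1+3\var)(1+\sigma)/(1-\sigma)\leq1+4\var$. This settles the case $n=1$.

For $n>1$, take the product with $n-1$ copies of the same curve and bundle with $\psi=0$. This changes neither the class nor $\mu_0$. The Bergman kernels multiply, and each extra factor satisfies $P_p(0,0)\geq s_0(0)^2/F(0)\geq\sqrt{b/\pi}\geq1$.
\end{proof}

\end{document}
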